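\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Power-law divergence of self-diffusion in a freely evolving granular gas at the shearing instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-diffusion in the homogeneous cooling state of a granular gas is studied when the size $L$ of the system approaches the critical value $L_c$ for the shearing instability. The advection of a tagged particle by the shear modes of linear fluctuating hydrodynamics is treated to all orders, with no mode-coupling closure. The self-diffusion coefficient is shown to grow as $(L_c-L)^{-1}$ in both two and three dimensions. In two dimensions this replaces the logarithmic law predicted earlier, and the critical amplitude is obtained exactly. Bounds relating the coefficient to the amplitude of the critical modes are also derived for the nonlinear two-dimensional flow equation.
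\end{abstract}

\maketitle

A gas of inelastic particles left to itself cools down, and it remains uniform only if it is small enough \cite{Go03}. Beyond a critical size $L_c$, the longest transversal modes of the velocity field decay more slowly than the thermal speed, and vortices appear \cite{GyZ93}. Below that size, the same modes produce large and slow fluctuations \cite{vN97,BDGM06} that carry the particles with them. An enhancement of diffusion of this kind was predicted long ago near the B\'enard instability \cite{LyB76}. For granular gases, Brey and Ruiz-Montero \cite{ByR15b} observed it in molecular dynamics simulations of hard disks, and concluded from mode-coupling theory that the self-diffusion coefficient grows as $|\ln(1-L/L_c)|^{1/2}$. Here the fluctuating equations behind that theory are analyzed without any closure. The divergence turns out to be a simple pole, with an amplitude fixed by the geometry of the streamlines.

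The system consists of $N$ smooth inelastic hard disks ($d=2$) or spheres ($d=3$) of mass $m$ and diameter $\sigma$, at number density $n$, in a periodic square or cubic box of side $L$. A logarithmic time scale $s$ maps the homogeneous cooling state (HCS) onto a steady state of temperature $\widetilde T_{st}$ \cite{Lu01}, in which the self-diffusion coefficient $\widetilde D$ is the time integral of the velocity autocorrelation function \cite{DByL02}. A shear mode of wavevector ${\bm k}$ relaxes at the rate $\widetilde\eta(k^2-k_\perp^2)$, where $\widetilde\eta$ is the scaled kinematic viscosity and $k_\perp=2\pi/L_c$. The smallest wavenumber allowed is $k_m=2\pi/L$, and the distance to the instability will be measured by
\begin{equation}
\delta\equiv 1-(L/L_c)^2 .
\end{equation}
The mode-coupling expression for the hydrodynamic part of the autocorrelation function is \cite{ByR15a}
\begin{equation}
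\label{mc}
C_{\rm hyd}(s)\simeq\frac{(d-1)\widetilde T_{st}}{mNd}\sum_{\bm k}\frac{k^2}{k^2-k_\perp^2}\,
e^{-s[\widetilde\eta(k^2-k_\perp^2)+\widetilde Dk^2]},
\end{equation}
with $k_m\le k\le k_M$, the cutoff $k_M$ being set by the mean free path. In Ref.~\cite{ByR15b}, the logarithmic law follows from using the full coefficient $\widetilde D$ in the exponent and replacing the sum by an integral. The second step is not valid as $\delta\to0$, since the $2d$ terms with $k=k_m$ are of order $\delta^{-1}$ and the others stay finite. Keeping the sum discrete gives $\widetilde D\propto\delta^{-1/2}$. It will be seen that this is not the correct behavior either, because the first step also fails.

The physical content of Eq.~(\ref{mc}) is that the tagged particle is carried by a transversal flow ${\bm u}$ obeying the linear Langevin equations of Refs.~\cite{vN97,BDGM06}. In addition, it diffuses with a bare coefficient $\widetilde D_0>0$ due to the kinetic modes, as in the corresponding theory for molecular fluids \cite{Do11}. From now on, lengths are measured in units of $k_m^{-1}$ and times in units of $(\widetilde D_0k_m^2)^{-1}$. Write ${\bm u}=\sum_jU_j(s){\bm e}_j({\bm r})$, where each ${\bm e}_j$ is a unit vector perpendicular to ${\bm k}_j$ times the sine or the cosine of ${\bm k}_j\cdot{\bm r}$. The equations for the amplitudes and for the position ${\bm R}$ of the particle are
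\begin{align}
dU_j&=-\nu(k_j^2-1+\delta)U_j\,ds+\sqrt{2\nu}\,A_0k_j\,dW_j,\label{lang}\\
d{\bm R}&={\bm u}({\bm R},s)\,ds+\sqrt2\,d{\bm W}.\label{tag}
\end{align}
The $W$'s are independent Wiener processes, $\nu=\widetilde\eta/\widetilde D_0$, and $A_0^2=2\widetilde T_{st}/(mNk_m^2\widetilde D_0^2)$. As $\delta\to0$, the parameters $\nu$ and $A_0$ have finite positive limits and the number of modes is fixed. The quantity of interest is
\begin{equation}
\label{gk}
D\equiv\frac{\widetilde D}{\widetilde D_0}=1+\int_0^\infty ds\,\langle u_x({\bm R}(s),s)\,u_x({\bm R}(0),0)\rangle ,
\end{equation}
with ${\bm R}(0)$ uniformly distributed. To second order in ${\bm u}$, the integrand is Eq.~(\ref{mc}) with $\widetilde D_0$ in the exponent. It will be proved that, to all orders and for small $\delta$,
\begin{equation}
\label{res1}
c/\delta\le D\le c'/\delta\qquad(d=2,3),
\end{equation}
where $c$ and $c'$ denote, here and below, positive constants independent of $\delta$. Moreover, for $d=2$,
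\begin{equation}
\label{res2}
\widetilde D\sim\frac{\kappa\,\widetilde T_{st}}{4\pi^2mn\widetilde D_0}\,\frac{L_c}{L_c-L},\qquad\kappa\approx0.077,
\end{equation}
in the sense that the ratio of the two sides tends to one. The pure number $\kappa$ is given by Eq.~(\ref{kappa}) below.

It is convenient to separate the critical modes, $k_j=1$, from the rest,
\begin{equation}
{\bm u}=A\,{\bm v}({\bm r};X)+{\bm u}',\qquad {\bm u}'=\sum_{k_j>1}\xi_j{\bm e}_j,\qquad A^2=A_0^2/\delta .
\end{equation}
The field ${\bm v}$ is linear in the vector $X$ formed by the $2d(d-1)$ critical amplitudes $U_j/A$. This vector has a standard Gaussian distribution and evolves with the generator $\epsilon(\nabla_X^2-X\cdot\nabla_X)$, where $\epsilon=\nu\delta$. The amplitudes $\xi_j$ are independent of $X$, and their variances and relaxation rates remain bounded. Thus the critical flow becomes strong and slow at the same time, with $\epsilon A^2$ of order one.

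The analysis rests on two exact relations. Let $\theta({\bm r},s)$ be the fluctuation of the density of tagged particles induced by a unit mean gradient along $x$,
\begin{equation}
\label{cell}
\partial_s\theta+{\bm u}\cdot\nabla\theta-\nabla^2\theta=-u_x .
\end{equation}
In the following, angular brackets include an average over the box, and $\|f\|^2\equiv\langle|f|^2\rangle$. Since $\nabla\cdot{\bm u}=0$, the propagator of the left-hand side reduces the spatial $L^2$ norm of a function of zero mean by at least a factor $e^{-s}$, for every realization of the flow. Hence there is a stationary solution with zero spatial mean and $\|\theta\|\le\|u_x\|$. It depends only on the past of ${\bm u}$ and is differentiable in time. Expressing it through the propagator identifies $-\langle u_x\theta\rangle$ with the integral in Eq.~(\ref{gk}). Multiplying Eq.~(\ref{cell}) by $\theta$ and averaging then gives the first relation,
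\begin{equation}
\label{energy}
D-1=-\langle u_x\theta\rangle=\|\nabla\theta\|^2 .
\end{equation}
The Schwarz inequality yields a bound of the type known for periodic flows \cite{AyM91},
\begin{equation}
\label{upper}
D-1\le\langle u_x(-\nabla^2)^{-1}u_x\rangle=(d-1)A^2+O(1),
\end{equation}
which is the upper bound in Eq.~(\ref{res1}).

Next, let $\Phi$ be a test function, Lipschitz in ${\bm r}$ and smooth in the mode amplitudes, and let ${\cal L}$ be the generator of the dynamics of these amplitudes. Because $\theta$ is differentiable in time, the It\^o differential of $\theta\Phi$ has no cross term. Stationarity of $\langle\theta\Phi\rangle$ and an integration by parts give the second relation,
\begin{equation}
\label{ident}
-\langle u_x\Phi\rangle=\langle\nabla\theta\cdot\nabla\Phi\rangle-\langle\theta\,({\bm u}\cdot\nabla\Phi+{\cal L}\Phi)\rangle .
\end{equation}
Using $\|\theta\|\le\|\nabla\theta\|$, it follows that
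\begin{equation}
\label{lower}
D-1\ge\frac{\langle u_x\Phi\rangle^2}{\left(\|\nabla\Phi\|+\|{\bm u}\cdot\nabla\Phi+{\cal L}\Phi\|\right)^2}\,.
\end{equation}
The linearity of Eq.~(\ref{lang}) plays no role in Eqs.~(\ref{energy}), (\ref{ident}), and (\ref{lower}).

Consider first $d=2$. The critical flow is ${\bm v}=(\partial_y\psi,-\partial_x\psi)$, with
\begin{equation}
\psi=a\cos(y-y_0)+b\cos(x-x_0).
\end{equation}
Here $(a,y_0)$ and $(b,x_0)$ are polar coordinates for the two pairs of components of $X$, so that $a$ and $b$ have the joint density $ab\,e^{-(a^2+b^2)/2}$. This is the family of cat's-eye flows. Transport by a single steady member of it is well understood \cite{CyS89,FyP94}. The tracer becomes uniform along the streamlines \cite{RyY83}, and open channels give a diffusivity of order $A^2$, as in Taylor dispersion \cite{Ta53}. The argument below extends the compactness method used by Zlato\v{s} for steady flows \cite{Zl10}. What has to be added is the control of the random time dependence and of the noncritical modes, which are not small.

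Put $\xi_0\equiv1$, and consider the ensemble averages of $\xi_j\theta/A$ at given $X$. By Eqs.~(\ref{energy}) and (\ref{upper}), and the independence of $\xi_j$ and $X$, these functions of $({\bm r},X)$ and their spatial gradients are bounded in mean square. Therefore, any sequence $\delta\to0$ has a subsequence along which they converge weakly, together with their gradients, to some limits $\Theta_j({\bm r},X)$. Along it, Eq.~(\ref{energy}) gives
\begin{equation}
\label{limit}
D/A^2\to-\langle v_x\Theta_0\rangle .
\end{equation}
Take $\Phi=\xi_jf({\bm r},X)$ in Eq.~(\ref{ident}), with $f$ smooth and of compact support, and divide by $A^2$. All the terms are $O(A^{-1})$ except the one containing ${\bm v}\cdot\nabla f$. Hence $\langle\Theta_j{\bm v}\cdot\nabla f\rangle=0$ for every $f$, that is,
\begin{equation}
{\bm v}\cdot\nabla\Theta_j=0 .
\end{equation}
For almost every $X$, each $\Theta_j$ is thus constant along the streamlines of ${\bm v}$. If $a<b$, no streamline winds around the box in the $x$ direction. The time integral of $v_x$ over a period then vanishes on all of them, and these values of $X$ do not contribute to Eq.~(\ref{limit}).

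Suppose then that $a>b>0$, and move the origin to $(x_0,y_0)$. The region $|\psi|<a-b$ consists of two channels, one with $\sin y>0$ and its mirror image under $y\to-y$. In each of them, a level line $\psi=h$ is a single curve that crosses the box once along $x$. The rest of the box consists of two cells, whose closed streamlines are mapped onto themselves by the reflection. Consequently, the part of $\Theta_0$ that is odd in $y$ vanishes in the cells and has the form $F(\psi)\,{\rm sgn}(\sin y)$ in the channels. Its gradient is square integrable, so it cannot jump at the borders of the cells, and
\begin{equation}
\label{bc}
F(a-b)=F(b-a)=0 .
\end{equation}
To determine $F$, use Eq.~(\ref{ident}) with
\begin{equation}
\label{test}
\Phi=\chi(X)\,G(\psi)\,{\rm sgn}[\sin(y-y_0)].
\end{equation}
Here $G$ is smooth and supported in an interval $|h|<h_0$, and $\chi$ is smooth with compact support in the region $a-b>h_0$. This $\Phi$ is smooth, and it satisfies ${\bm v}\cdot\nabla\Phi=0$ and ${\cal L}\Phi=O(\epsilon)$. Dividing by $A$ and taking the limit,
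\begin{equation}
\label{weak}
-\langle v_x\Phi\rangle=\langle\nabla\Theta_0\cdot\nabla\Phi\rangle-\sum_{k_j>1}\langle\Theta_j\,{\bm e}_j\cdot\nabla\Phi\rangle .
\end{equation}
Every term of the last sum vanishes. Indeed, in each channel both $\Theta_j$ and $\Phi$ are functions of $\psi$, so the spatial integral is a superposition of fluxes of ${\bm e}_j$ across streamlines. These fluxes are zero because ${\bm e}_j$ has a periodic stream function. The noncritical modes therefore drop out of the limit, and the bare coefficient $\widetilde D_0$ is not renormalized by them.

The remaining terms are evaluated with $d{\bm r}=dh\,dl/|\nabla\psi|$, where $l$ is the arc length along a streamline. In the channel with $\sin y>0$, one has $-v_x\,dl/|\nabla\psi|=dx$. Since $\chi$ and $G$ are arbitrary, Eq.~(\ref{weak}) reduces to
\begin{equation}
-\frac{d}{dh}\left[p(h)F'(h)\right]=2\pi,\qquad p(h)\equiv\oint_{\psi=h}|\nabla\psi|\,dl ,
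\end{equation}
the integral being over one streamline. The function $p$ is even, as seen from the map $(x,y)\to(x+\pi,\pi-y)$. The only solution obeying Eq.~(\ref{bc}) is then given by $pF'=-2\pi h$. The spatial average of $-v_x\Theta_0$ is $\pi^{-1}\int F\,dh$, and an integration by parts leads to
\begin{equation}
\label{main}
\lim\frac{D}{A^2}=\langle Q(a,b)\rangle,\qquad Q(a,b)=4\int_0^{a-b}\frac{h^2\,dh}{p(h)},
\end{equation}
with $Q=0$ for $a\le b$. The value does not depend on the subsequence, so the limit exists.

The function $p$ can be found in closed form. Define $\rho^2=(a+b)^2-h^2$ and $w=4ab/\rho^2$, and let $K(w)$ and $E(w)$ be the complete elliptic integrals of parameter $w$. The divergence theorem and $\nabla^2\psi=-\psi$ give
\begin{equation}
p'(h)=-h\oint\frac{dl}{|\nabla\psi|}
=-2h\int_{-b}^{b}\frac{dt}{\sqrt{(b^2-t^2)[a^2-(h-t)^2]}}=-\frac{4hK(w)}{\rho}.
\end{equation}
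Since $d[\rho E(w)]/d\rho=K(w)$, the difference $p-4\rho E(w)$ is constant. On the border $h=a-b$, one has $a\sin^2(y/2)=b\cos^2(x/2)$. With $t=\sin(x/2)$ and $\beta=b/a$,
\begin{equation}
p(a-b)=\oint(|v_x\,dx|+|v_y\,dy|)=4\sqrt{ab}\int_{t=-1}^{t=1}d\left[t\sqrt{1-\beta+\beta t^2}\right]=8\sqrt{ab}.
\end{equation}
This coincides with $4\rho E(1)$, so $p=4\rho E(w)$. As a check, $Q(a,0)=a^2/2$ is the Taylor value for a sinusoidal shear flow. To average $Q$, change from $(a,b,h)$ to $(\rho,w,t=h/\rho)$, for which
\[
ab=\frac{w\rho^2}{4},\qquad a^2+b^2=\rho^2\left(1-\frac w2+t^2\right),\qquad
da\,db\,dh=\frac{\rho^2\,d\rho\,dw\,dt}{4\sqrt{(1+t^2)(1-w+t^2)}}.
\]
The integral over $\rho$ is elementary, and the result is
\begin{equation}
\label{kappa}
\kappa\equiv\langle Q\rangle=\frac12\int_0^1\frac{w\,dw}{E(w)}\int_0^\infty
\frac{t^2\,dt}{(1-w/2+t^2)^3\sqrt{(1+t^2)(1-w+t^2)}}\,.
\end{equation}
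Expanding the inner integral in powers of $w/(2-w)$ and using a six-point Gauss rule in $\sqrt{1-w}$ gives $\kappa\approx0.077$. For $d=2$, $A^2=\widetilde T_{st}/(2\pi^2mn\widetilde D_0^2\delta)$, and Eq.~(\ref{res2}) is established.

The calculation shows why the self-consistent closure fails. The relevant density fluctuation is constant along the streamlines, so it relaxes only by bare diffusion across them. The large coefficient $\widetilde D$ describes displacements over many periods of the box, and it does not set the relaxation rate at $k=k_m$. Second-order perturbation theory has the right exponent but corresponds to $\kappa=1$, because it ignores the trapping of particles in the cells.

Two extensions are immediate. First, in a rectangular box whose longer side $L$ lies along $y$, $b$ vanishes identically and the $\Theta_j$ are functions of $y$ alone. The choice $\Phi=\chi(X)v_x$ in Eq.~(\ref{weak}) gives $D_{xx}\sim A^2$, while the analogue of Eq.~(\ref{upper}) keeps $D_{yy}$ bounded. Second, the Gaussian character of $X$ was used only in Eq.~(\ref{kappa}). Equation (\ref{main}) holds when $A\to\infty$ and $\epsilon\to0$ for any stationary diffusion $X$, independent of the $\xi_j$, whose generator is $\epsilon$ times a fixed operator with smooth coefficients. Its distribution need only be independent of $A$ and have a density and a finite second moment. This covers noisy amplitude equations with cubic saturation terms, such as those of Ref.~\cite{SMM00}, in the corresponding scaling limit.

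Let us turn to $d=3$, where the critical flows have no stream function and may be chaotic. The relation between regular ballistic streamlines and maximal enhancement of diffusion is known \cite{MBW96,Zl10}. To exploit it, a first integral will be constructed for an open set of values of $X$. Let $X_*$ correspond to ${\bm v}=(\cos z,\sin z,0)$. The claim is that, for every $X$ in some ball $B$ centered at $X_*$, there is a Lipschitz function $\varphi_X({\bm r})$ such that
\begin{equation}
\label{first}
{\bm v}({\bm r};X)\cdot\nabla\varphi_X=0,\qquad|\varphi_X|+|\nabla\varphi_X|\le c',\qquad
\int d{\bm r}\,v_x({\bm r};X)\,\varphi_X\ge c .
\end{equation}
Since ${\bm v}$ is solenoidal and $v_z$ has zero mean over $x$ and $y$, there are functions $P$ and $H$, periodic in $x$ and $y$ and linear in $X$, with
\[
\partial_zP=v_x,\qquad\partial_zH=v_y,\qquad\partial_xP+\partial_yH=-v_z .
\]
For $X$ close to $X_*$, $v_x>0$ in the slab $|z|<\pi/3$, and $P$ can replace $z$ as a coordinate. The streamlines then obey $dy/dx=\partial H/\partial P$ and $dP/dx=-\partial H/\partial y$. They are the orbits with ${\cal H}=1$ of the analytic Hamiltonian ${\cal H}=\exp[J+H(x,y,P)]$, where $J$ is conjugate to $x$. At $X_*$ one can take $P=\sin z$ and $H=1-\sqrt{1-P^2}$. This Hamiltonian is integrable, and its frequencies ${\bm\omega}={\cal H}\,(1,\tan z)$ depend invertibly on $(J,P)$. They will be restricted to the domain $1/2<\omega_1<2$, $|\omega_2|<\omega_1$.

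P\"oschel's form of the Kolmogorov--Arnold--Moser theorem (Theorem A of Ref.~\cite{Po82}) applies to an analytic integrable Hamiltonian with an invertible frequency map. For two degrees of freedom it implies the following. Given a small $\gamma>0$, every sufficiently small analytic perturbation admits $C^1$ coordinates $({\bm\omega},{\bm\vartheta})$, which tend in $C^1$ to the unperturbed frequencies and angles as the perturbation vanishes. In these coordinates, $\dot{\bm\omega}=0$ and $\dot{\bm\vartheta}={\bm\omega}$ wherever ${\bm\omega}$ is at least a distance $\gamma$ from the boundary of its domain and $|{\bm l}\cdot{\bm\omega}|\ge\gamma|{\bm l}|^{-2}$ for all integer vectors ${\bm l}\ne0$.

The ratio $\lambda=\omega_2/\omega_1$ on the surface ${\cal H}=1$ is therefore a function of ${\bm r}$ that is $C^1$ close to $\tan z$ for $|z|\le\pi/6$, where $\omega_1$ is close to one. It satisfies ${\bm v}\cdot\nabla\lambda=0$ whenever its value lies in the closed set
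\[
\Lambda=\{\lambda\in[-1/2,1/2]:\ |l_1+l_2\lambda|\ge2\gamma|{\bm l}|^{-2}\ \text{for all }{\bm l}\ne0\}.
\]
The measure of $\Lambda$ is $1-O(\gamma)$. Let $g$ be the continuous function with $g(0)=1$ and $g=0$ outside $(-1/2,1/2)$ whose derivative is a positive constant on $\Lambda\cap(-1/2,0)$, a negative constant on $\Lambda\cap(0,1/2)$, and zero elsewhere. Define $\varphi_X=g(\lambda)$ for $|z|\le\pi/6$, and $\varphi_X=0$ otherwise. At each point of the slab, either ${\bm v}\cdot\nabla\lambda=0$ or $\varphi_X$ is locally constant, which gives the first property in Eq.~(\ref{first}). The second follows from the $C^1$ bound on $\lambda$. The third holds for a small enough ball $B$, because the integral tends to $\int d{\bm r}\,g(\tan z)\cos z>0$, taken over the slab, as $X\to X_*$.

No smoothness of $\varphi_X$ in $X$ is needed. Take a cubic lattice of spacing $A^{-1}$ in the space of $X$, with points $X_i$, and a smooth nonnegative partition of unity $\chi(A(X-X_i))$, where $\chi$ has compact support. Set
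\begin{equation}
\Phi({\bm r},X)=\sum_{X_i\in B}\chi(A(X-X_i))\,\varphi_{X_i}({\bm r}).
\end{equation}
A bounded number of terms contributes at each $X$, so $\|\nabla\Phi\|$ and $\|{\bm u}'\cdot\nabla\Phi\|$ are $O(1)$. In each term, $A{\bm v}({\bm r};X)\cdot\nabla\varphi_{X_i}=A{\bm v}({\bm r};X-X_i)\cdot\nabla\varphi_{X_i}=O(1)$. Also, ${\cal L}\Phi=O(\epsilon A^2)=O(1)$. The denominator in Eq.~(\ref{lower}) is thus bounded. On the other hand, $B$ has a fixed positive probability, and Eq.~(\ref{first}) gives $\langle u_x\Phi\rangle\ge cA$ for large $A$. Hence $D\ge cA^2$, which completes the proof of Eq.~(\ref{res1}).

Equation (\ref{lang}) must eventually fail close to $L_c$, so it is natural to ask how much of the effect depends on it. Return to the square box, and add to Eq.~(\ref{lang}) the projection of the convective term $-({\bm u}\cdot\nabla){\bm u}$ on each mode. Now set $A=1$, so that $a$ and $b$ are the actual amplitudes, and let $D$ refer to the $x$ direction. For each $q\in(0,1)$, every steady state of finite energy satisfies
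\begin{equation}
\label{nonlin}
c\left[\langle a\,{\bf 1}_{b\le qa}\rangle-c'\right]_+^2\le D-1\le\tfrac12\langle a^2\rangle+c' .
\end{equation}
Here $[\,\cdot\,]_+$ is the positive part, and the constants are uniform for small $\delta$ of either sign.

To prove this, note that the convective term conserves energy and enstrophy. It therefore conserves $Y=\sum_j(k_j^2-1)\xi_j^2\ge|\xi|^2$, a combination used by Marchioro \cite{Ma86}. The critical modes are absent from $Y$ and all the others are damped, so It\^o's formula gives ${\cal L}Y^2\le-cY^2+c'$. Thus $\langle|\xi|^4\rangle$ is bounded, and the upper bound follows as in Eq.~(\ref{upper}).

For the lower bound, use Eq.~(\ref{test}) with $\chi=\chi_1(b/a)\chi_2(a)$ and with $G(\psi/a)$ in place of $G(\psi)$. The smooth cutoff $\chi_1$ decreases from one at $b/a=q$ to zero at $b/a=(1+q)/2$, and $\chi_2$ increases from zero at $a=1$ to one at $a=2$. The function $G\ge0$ has unit integral and support in $|h|<(1-q)/2$. Then $\Phi$ and $\nabla\Phi$ are bounded, ${\bm v}\cdot\nabla\Phi=0$, and the first and second derivatives of $\Phi$ with respect to $X$ are $O(1/a)$. The critical flow is a steady solution of the Euler equation, so the drift of $X$ has no term quadratic in $X$. On the support of $\Phi$ it is $O(a+a|\xi|+|\xi|^2)$. It follows that $|{\bm u}\cdot\nabla\Phi+{\cal L}\Phi|\le c'(1+|\xi|^2)$, and the denominator in Eq.~(\ref{lower}) is bounded. Finally, the spatial average of $-v_x\Phi$ is $a\chi/\pi$, and $\langle u'_x\Phi\rangle=O(1)$. This gives Eq.~(\ref{nonlin}).

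The meaning of Eq.~(\ref{nonlin}) is that $D$ is of the order of the energy of the critical modes, provided that $b\le qa$ and $a^2\ge c\langle a^2+b^2\rangle$ hold together with a probability that stays away from zero. That energy grows as $(L_c-L)^{-1}$ in the theory of Ref.~\cite{BDGM06}, in agreement with the excess energy measured in simulations \cite{BDGM06,ByR15b}. A logarithmic $D$ could coexist with such a growth only if the flow were locked into the cellular pattern $a=b$, or if its energy came from rare events.

In summary, the fluctuating equations on which the mode-coupling theory of self-diffusion in the HCS is based lead to a divergence as $(L_c-L)^{-1}$, in two and three dimensions. In two dimensions the amplitude is given by Eqs.~(\ref{res2}) and (\ref{kappa}). It depends on the bare diffusion coefficient and on the shape of the box, but not on the viscosity or on the cutoff. These statements concern Eqs.~(\ref{lang}) and (\ref{tag}), and have not been derived from the dynamics of the particles. In a real finite system, nonlinear terms should round off the pole, and the value of $\kappa$ is not claimed to survive them. The three-dimensional amplitude and the corrections to Eq.~(\ref{res2}) remain to be determined.

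The data of Ref.~\cite{ByR15b} have not been reanalyzed here. Because $\kappa$ is small, the asymptotic term exceeds $\widetilde D_0$ only for $\delta<\kappa A_0^2$, which is about $0.05\,n\sigma^2$ in a dilute quasi-elastic gas. A fit over a limited range of sizes can therefore suggest a weaker singularity. A sharper test is offered by a rectangular box. There, only the diffusion coefficient perpendicular to the longer side is predicted to diverge, and its amplitude in units of $A^2$ is about thirteen times that of the square box.

\end{document}
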